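\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lmax}{\ell_{\max}}

\title[Cubulating random quotients at a uniform density]{Cubulating random quotients of cubulated hyperbolic groups at a uniform density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that at every density $<\frac1{28}$ a random quotient of a torsion-free cubulated hyperbolic group, sampled in the cubical metric, is again cubulated. The previous bound, due to Futer and Wise, was at most $\frac1{41}$ and depended on the growth of the hyperplane stabilizers. More generally, we cubulate every $C'(\lambda)$ quotient with $\lambda<\frac1{14}$ and long relators, with no assumption on how the relators overlap the hyperplanes. For this we construct a new system of walls, none of which follows a relator for long. The construction uses subgroup separability and the counterexample to Beck's three permutations conjecture.
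\end{abstract}

\maketitle

\section{Introduction}

In \cite{FW} Futer and Wise studied a version of Gromov's density model in which the free group is replaced by a cubulated hyperbolic group. The basic question is how many random relators can be added before the quotient ceases to be cubulated.

\begin{definition}[Random quotients, \cite{FW}]\label{def:model}
Let $G$ be a non-elementary hyperbolic group acting freely and cocompactly on a CAT(0) cube complex $X$, equipped with the combinatorial metric. Let $G$ also act properly and cocompactly on a proper geodesic space $\Upsilon$, with growth exponent $h$. A \emph{random quotient at density $d$} is the quotient of $G$ by $\lfloor e^{dh\ell}\rfloor$ conjugacy classes, drawn independently and uniformly from those of translation length at most $\ell$ on $\Upsilon$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability tends to $1$ as $\ell\to\infty$.

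We say that $\Upsilon$ has \emph{distortion} at most $\Lambda$ if there are an equivariant coarse map $q\colon X\to\Upsilon$ and constants $\Lambda_1,\Lambda_2,c$ with $\Lambda_1\Lambda_2=\Lambda$ and
\[
\Lambda_1^{-1}\dist(x,y)-c\le \dist(q(x),q(y))\le\Lambda_2\dist(x,y)+c .
\]
The \emph{cubical model} is the case $\Upsilon=X^{(1)}$, $\Lambda=1$.
\end{definition}

The following is known to hold w.o.p.\ in this model and its close variants.
\begin{itemize}
\item Random quotients of a free group with its standard metric are cubulated for $d<\frac16$ \cite{OW}, do not have Property (T) for $d<\frac14$ \cite{Ash2}, and have Property (T) for $d>\frac14$ \cite{Opp}.
\item Random quotients of $G$ sampled in a word metric are non-elementary hyperbolic for $d<\frac12$ \cite{Oll} and have Property (T) for $d>\frac13$ \cite{Ash1}.
\item Let $h'$ be the largest growth exponent of the stabilizer of an essential hyperplane of $X$. Then random quotients of $G$ are cubulated \cite{FW} for
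\begin{equation}\label{eq:FW}
d<\min\Big\{\frac{1-h'/h}{20\Lambda},\ \frac1{40\Lambda+1}\Big\}.
\end{equation}
\end{itemize}

The bound \eqref{eq:FW} leaves open whether there is one positive density that works for all $G$, even in the cubical model. Its first term cannot be repaired by choosing a better cubulation in advance. For instance, if $G$ is a uniform lattice acting on $\Upsilon=\mathbb H^n$, then the limit set of an essential hyperplane separates $S^{n-1}$. Thus $h'\ge n-2$, and \eqref{eq:FW} requires $d<\frac1{20(n-1)}$. Futer and Wise also ask for better constants, and point out that their method cannot pass density $\frac1{40}$ \cite[Section 1.2]{FW}. We remove the dependence on hyperplanes and pass this barrier.

\begin{theorem}\label{thm:random}
In the cubical model at any density $d<\frac1{28}$, a random quotient of $G$ is w.o.p.\ hyperbolic and is the fundamental group of a compact non-positively curved cube complex. If $\Upsilon$ has distortion at most $\Lambda$, the same holds for $d<\frac1{28\Lambda}$.
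\end{theorem}

This follows from a deterministic statement. Replace $X$ by its cubical subdivision, which only rescales the metric. Then every $g\ne1$ has an \emph{axis}, that is, a combinatorial geodesic line on which it acts as a translation \cite{Hag}. Let $|g|$ be the translation length. A finite set $\cR\subset G\setminus\{1\}$ satisfies $C'(\lambda)$ if the following holds whenever $r,r'$ are conjugates of elements of $\cR$ and $r'\ne r^{\pm1}$: the nearest point projection of an axis of $r'$ to an axis of $r$ has diameter at most $\lambda|r|$.

\begin{theorem}\label{thm:main}
Let $G$ and $X$ be as above and let $\lambda<\frac1{14}$. There is $\ell_*=\ell_*(G,X,\lambda)$ with the following property. If $\cR$ satisfies $C'(\lambda)$ and $|r|\ge\ell_*$ for all $r\in\cR$, then $G/\langle\!\langle\cR\rangle\!\rangle$ is hyperbolic and acts properly and cocompactly on a CAT(0) cube complex. It is torsion-free if $\cR$ contains no proper power.
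\end{theorem}

\begin{corollary}
The quotients in Theorems \ref{thm:random} and \ref{thm:main} are virtually special, hence residually finite and linear over $\ZZ$. Moreover, let $G$ be the fundamental group of a closed hyperbolic $n$-manifold, which is arithmetic of simplest type if $n\ge4$. Then the conclusion of Theorem \ref{thm:random} holds for $\Upsilon=\mathbb H^n$ and all $d<\frac1{28}$.
\end{corollary}

\begin{proof}
The first assertion follows from \cite{Agol,HW}. By \cite{BR}, the groups in the second one have cubulations for which the distortion of $\mathbb H^n$ is arbitrarily close to $1$.
\end{proof}

The results closest to Theorem \ref{thm:main} are Wise's cubulation of $C'(\frac16)$ quotients of free groups \cite{W04} and the $C'(\frac1{20})$ criterion of \cite{FW}, which is based on cubical small cancellation theory \cite{W21}. The latter requires the relators to have short overlaps also with all \emph{hyperplanes}, and this is the origin of $h'$ in \eqref{eq:FW}. In Theorem \ref{thm:main} a relator may run inside a hyperplane for its whole length. We do not claim that the constants $\frac1{14}$ and $\frac1{28}$ are optimal.

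The main idea is to choose the walls of $X$ after the relators are known. We mark a very sparse periodic set of hyperplanes that meets every long segment of every relator. The marked hyperplanes cut $X$ into convex chambers, and the new walls are pieces of the boundaries of these chambers. An independent random marking would miss some of the segments. To exclude this we correlate the random choices at distant places of each relator, using the three permutations of Newman and Nikolov \cite{NN}. We then join the new walls in nearly antipodal pairs across the relators, as in \cite{W04,W21}, and apply the criterion of Bergeron and Wise \cite{BW}. Walls adapted to the relators were used for quotients of free groups by Mackay and Przytycki \cite{MP}, and several systems of such walls at once by Odrzyg\'o\'zd\'z \cite{Odr}. There the walls are changed inside the relator cells, whereas here they are changed in $X$.

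\subsection*{Organization}
Section \ref{sec:sc} contains the small cancellation geometry. We construct the markings in Section \ref{sec:mark} and the walls in Section \ref{sec:walls}. Theorems \ref{thm:main} and \ref{thm:random} are proved in Sections \ref{sec:action} and \ref{sec:random}.

\section{Taut geodesics}\label{sec:sc}

In this section we find geodesics of $X$ that remain quasigeodesic in the quotient. First we fix the notation used until the end of Section \ref{sec:action}.

Increasing $\lambda$, we assume $\frac1{16}<\lambda<\frac1{14}$. Fix $\varepsilon$, the reciprocal of a positive integer, with $100\varepsilon\le\frac1{14}-\lambda$. The symbol $O(1)$ denotes a quantity bounded in terms of $G$, $X$ and $\lambda$, \emph{independently of $\cR$}. We take $\ell_*$ so large that the finitely many such bounds below are negligible compared with $\varepsilon\ell_*$.

Metric notions refer to the hyperbolic graph $X^{(1)}$, and subsets of $X$ are sets of vertices. In metric statements a hyperplane stands for the vertex set of its carrier. Carriers and half-spaces are convex, and a geodesic crosses a hyperplane at most once. The hyperplane dual to an edge $e$ is $H_e$. Put $N=\langle\!\langle\cR\rangle\!\rangle$, $\bar G=G/N$ and $\bar X=N\backslash X^{(1)}$. Bars denote images in $\bar X$.

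The group $G$ is torsion-free, so its maximal elementary subgroups are cyclic. For each conjugacy class of subgroups $\langle r\rangle$ with $r\in\cR$, choose an axis of a generator of the maximal cyclic subgroup containing $r$. Let $\cL$ be the set of translates of these lines, oriented equivariantly. The stabilizer of $L\in\cL$ is a group of translations $\langle t_L\rangle$. It contains a conjugate $r_L$ of an element of $\cR^{\pm1}$, which translates $L$ forward by $\ell_L\ge\ell_*$. Let $\lmax=\max\ell_L$.

For a geodesic $\gamma$ and a vertex $x$, let $\pi_\gamma(x)$ be any vertex of $\gamma$ nearest to $x$. For a set $A$, let $I_\gamma(A)$ be the smallest subpath of $\gamma$ containing all such vertices for all $x\in A$, and let $|A|_\gamma$ be its length. Thus $|L'|_L\le\lambda\ell_L$ for distinct $L,L'\in\cL$. Note that $I_\gamma(A)$ meets $I_\gamma(A')$ whenever $A$ meets $A'$.

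\begin{definition}
A geodesic $\alpha$ in $X$ is \emph{taut} if $|\alpha|_L\le\frac23\ell_L$ for every $L\in\cL$.
\end{definition}

\begin{theorem}\label{thm:taut}
There is a constant $B$, depending on $\cR$, such that $\dist(x,y)\le B\,\dist(\bar x,\bar y)$ whenever $x$ and $y$ are joined by a taut geodesic.
\end{theorem}

This is a form of Greendlinger's lemma. We prove it by Ol'shanskii's method of contiguity diagrams \cite{Ols}, giving the details because the constants matter.

\subsection{Projections and chains}
We use the following standard facts about a hyperbolic graph. The constants depend only on $X$, and in (H1) also on the quasiconvexity constant.
\begin{enumerate}
\item[(H1)] Let $A$ be quasiconvex. If $A$ meets $\gamma$, or if $|A|_\gamma$ exceeds a constant, then $I_\gamma(A)$ lies in a bounded neighborhood of $A$. Conversely, a vertex of $\gamma$ within $t$ of $A$ is within $2t$ of $I_\gamma(A)$.
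\item[(H2)] The map $\pi_\gamma$ is coarsely Lipschitz, and $|[x,y]|_\gamma=\dist(\pi_\gamma x,\pi_\gamma y)+O(1)$. If this number exceeds a constant, then $[x,y]$ passes within $O(1)$ of $\pi_\gamma x$ and $\pi_\gamma y$, and
$\dist(x,y)=\dist(x,\gamma)+\dist(\pi_\gamma x,\pi_\gamma y)+\dist(y,\gamma)+O(1)$.
\item[(H3)] (Behrstock inequality.) There is $b$ such that for all geodesics $\gamma,\gamma'$ and all $x$, either $\pi_\gamma x$ is within $b$ of $I_\gamma(\gamma')$, or $\pi_{\gamma'}x$ is within $b$ of $I_{\gamma'}(\gamma)$.
\end{enumerate}
By (H1) we have $|\gamma|_{\gamma'}=|\gamma'|_\gamma+O(1)$, and for distinct $L,L'\in\cL$
\begin{equation}\label{eq:piece}
I_\gamma(L)\cap I_\gamma(L')\ \text{ has length at most }\ \lambda\min\{\ell_L,\ell_{L'}\}+O(1).
\end{equation}
By (H2),
\begin{equation}\label{eq:half}
\text{if }\dist(x,y)\le\dist(x,r_L^jy)\text{ for all }j\in\ZZ,\text{ then }|[x,y]|_L\le\tfrac12\ell_L+O(1).
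\end{equation}

\begin{lemma}\label{lem:hyp}
There is $\nu=\nu(X)$ such that the following hold for every geodesic line $\gamma$.
\begin{enumerate}
\item If $J\subset\gamma$ is a subpath of length $|J|\ge\rho\ge1$, then at most $\nu|J|/\rho$ edges $e$ of $J$ satisfy $|H_e|_\gamma>\rho$.
\item If $e$ is an edge of $\gamma$ and $U$ is a half-space of $H_e$, then $I_\gamma(U)\setminus U$ lies within $|H_e|_\gamma+O(1)$ of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For such an edge, $I_\gamma(H_e)$ contains at least $\rho$ of the at most $4|J|$ vertices of $\gamma$ within $\rho$ of $J$. By (H1) these vertices are at bounded distance from $H_e$. The hyperplanes $H_e$ are distinct, and boundedly many hyperplanes pass near any vertex. Now count in two ways.

(2) A vertex of $I_\gamma(U)\setminus U$ is within $O(1)$ of $U$ by (H1). Hence it is within $O(1)$ of $H_e$, and so of $I_\gamma(H_e)$, which contains $e$.
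\end{proof}

\begin{definition}
A \emph{chain} is a sequence $A_0,L_1,A_1,\dots,L_m,A_m$ with the following properties, where $\ell_i=\ell_{L_i}$. The $A_i$ are $O(1)$-quasiconvex sets, the $L_i$ belong to $\cL$, and $L_i\ne L_{i+1}$. Both $A_{i-1}$ and $A_i$ meet $L_i$, and the distance between $I_{L_i}(A_{i-1})$ and $I_{L_i}(A_i)$ is at least $(2\lambda+\varepsilon)\ell_i$.
\end{definition}

\begin{lemma}\label{lem:chain}
Given a chain, let $x\in A_0$, $y\in A_m$, $p_i=\pi_{L_i}x$ and $q_i=\pi_{L_i}y$.
\begin{enumerate}
\item The point $p_i$ is within $\lambda\ell_i+b$ of $I_{L_i}(A_{i-1})$, and $q_i$ is within $\lambda\ell_i+b$ of $I_{L_i}(A_i)$. In particular $x\ne y$ if $m\ge1$.
\item If $|A_{i-1}\cup A_i|_{L_i}\le2\ell_i$ for all $i$, then $[x,y]$ lies within $3\lmax$ of $\bigcup A_i$.
\item Suppose that $\dist(p_i,q_i)\ge(\lambda+\varepsilon)\ell_i$ for all $i$. If $L\in\cL$ is none of the $L_i$, then
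\[
|[x,y]|_L\le\max\Big\{|A_0|_L+\lambda\ell_L,\ \max_{i\ge1}|A_i|_L+2\lambda\ell_L\Big\}+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $p_1\in I_{L_1}(A_0)$. Assume the claim for $p_i$, where $i<m$. The path $I_{L_i}(L_{i+1})$ meets $I_{L_i}(A_i)$ and has length at most $\lambda\ell_i$. So its distance from $p_i$ is at least $\varepsilon\ell_i-b>b$. By (H3), $p_{i+1}$ is within $b$ of $I_{L_{i+1}}(L_i)$. This path meets $I_{L_{i+1}}(A_i)$ and has length at most $\lambda\ell_{i+1}$, which gives the claim for $p_{i+1}$. The claim for $q_i$ is symmetric. It follows that $\dist(p_i,q_i)\ge\varepsilon\ell_i-2b$, so $x\ne y$ if $m\geq 1$.

(2) By (H2) there is $z_i\in[x,y]$ within $O(1)$ of $p_i$. It is within $(2+\lambda)\lmax+O(1)$ of both $A_{i-1}$ and $A_i$. Put $z_0=x$ and $z_{m+1}=y$. The subpaths $[z_i,z_{i+1}]$ cover $[x,y]$, and we apply to each the quasiconvexity of $A_i$.

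(3) Since $|L|_{L_i}\le\lambda\ell_i$, one of $p_i,q_i$ is farther than $b$ from $I_{L_i}(L)$. By (H3), one of $\pi_Lx,\pi_Ly$ is within $b$ of $I_L(L_i)$. Let $i$ be the largest index for which this holds for $\pi_Lx$, and let $i=0$ if there is none. Then $\pi_Lx$ is within $\lambda\ell_L+b$ of $I_L(A_i)$, and belongs to it if $i=0$. Either $i=m$, or $\pi_Ly$ is within $b$ of $I_L(L_{i+1})$. In both cases $\pi_Ly$ is within $\lambda\ell_L+b$ of $I_L(A_i)$. Now use (H2).
\end{proof}

\subsection{Diagrams with holes}
A \emph{diagram} is a disc with holes $\Sigma$ together with a map $\Sigma\to G\backslash X$ of the following kind. The boundary of each hole is mapped as one of the closed paths $\langle r_L\rangle\backslash L\to G\backslash X$. The outer boundary consists of at most four \emph{sides}, each of which lifts to a geodesic. The \emph{span} of an arc joining two boundary vertices is the distance in $X$ between the endpoints of a lift of its image.

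Choose an integer $D\ge1$ such that every closed edge path of length $n$ in $X$ bounds a disc diagram with at most $Dn/8$ squares. The dual curves of this disc diagram pair up the edges of the path and have total length at most $Dn/4$. Hence
\begin{equation}\label{eq:match}
\parbox{0.85\textwidth}{the path has at least $n/4$ disjoint pairs of edges such that the two edges of a pair are dual to the same hyperplane and at distance at most $D$.}
\end{equation}

A \emph{band} is a rectangle embedded in $\Sigma$ that meets $\partial\Sigma$ exactly in two opposite sides, its \emph{ends}. We require that each end be a subpath of a hole or of a side of $\Sigma$, of length more than $2D$, and that the other two sides of the rectangle, its \emph{rungs}, have span at most $D$. The lengths of the two ends differ by at most $2D$. Two disjoint bands are \emph{parallel} if a rung of each, together with two subpaths of holes or sides, bound a rectangle of $\Sigma$ lying between the bands. The union of the three rectangles is then a band.

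\begin{lemma}\label{lem:bands}
A diagram with $m\ge1$ holes has a system of disjoint bands whose ends cover all but $O(m)$ edges of $\partial\Sigma$.
\end{lemma}

\begin{proof}
Choose $m$ arcs with disjoint interiors, ending at vertices, that join the boundary components in the pattern of a tree and have the least total span. Call them cuts, and homotope the map so that they lift to geodesics. Cutting gives a disc $\Delta$, whose boundary is mapped to $X$ as a polygon with at most $4m+4$ geodesic sides.

A \emph{chord} is an arc in $\Delta$ of span at most $D$ that joins interior vertices of different sides. A maximal family of disjoint chords divides $\Delta$ into regions. Call a region a \emph{strip} if it has exactly two chords and no corner of $\Delta$. The regions form a tree in which each leaf contains a corner. So the regions other than strips have $O(m)$ chords and corners in total.

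Consider a region with $j$ chords and corners in total. Replace its chords by geodesics and apply \eqref{eq:match} to its boundary. At most $(D+2)j$ edges lie on a chord or touch a chord or a corner. Each pair contains such an edge. Otherwise its two edges, being dual to one hyperplane, would lie on different sides of $\Delta$, and we could add a chord. Hence the region has perimeter at most $4(D+2)j$. Therefore the maximal unions of consecutive strips are $O(m)$ disjoint rectangles, whose ends cover all but $O(m)$ edges of $\partial\Delta$. The two ends of each are mapped to geodesics at Hausdorff distance $O(1)$.

Let $v$ be a vertex of $\partial\Delta$ coming from $\partial\Sigma$, and let $v'$ be a vertex on a copy of a cut. Then $v'$ is within $\dist(v,v')$ of an endpoint of this copy. Otherwise the arcs in $\Delta$ from $v$ to both endpoints would have smaller span than the cut, and one of them could replace it in the tree. So a rectangle joining $\partial\Sigma$ to a cut has ends of length $O(1)$. Discard all rectangles having an end on a cut or an end of length at most $2D$. The remaining ones are the required bands.
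\end{proof}

\begin{lemma}\label{lem:count}
Suppose that a diagram has $m\ge1$ holes, and that all its sides other than two sides $\alpha,\beta$ have length at most $D$. We allow $\beta$ to be trivial. Then there is a system of disjoint, pairwise non-parallel bands for which at least $m/14$ holes $\Pi$ have the following property. All but $O(1)$ edges of $\Pi$ are covered by ends of bands, and
\[
i+2a+2a'\le6 .
\]
Here $a$ and $a'$ count the bands from $\Pi$ to $\alpha$ and to $\beta$, and $i$ counts the ends on $\Pi$ of bands with both ends on holes.
\end{lemma}

\begin{proof}
Take the bands of Lemma \ref{lem:bands} that have an end on a hole, and merge parallel ones. They cover all but $Cm$ edges of the holes, where $C=O(1)$. Cap off $\Sigma$ to a sphere. Put a vertex in each hole, and two vertices, for $\alpha$ and $\beta$, in the outer cap. The bands give disjoint, pairwise non-isotopic arcs between these $m+2\ge3$ vertices. No arc bounds a disc free of vertices, for then a rung would join two points more than $D$ apart on one geodesic. By Euler's formula there are at most $3(m+2)-6=3m$ arcs.

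Hence the sum of $i+2a+2a'$ over all holes is at most $6m$, and at least $m/7$ holes satisfy the inequality. At most $m/14$ holes have more than $14C$ uncovered edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:taut}]
Let $\alpha$ be a taut geodesic from $x$ to $y$. Let $\beta$ be the lift, starting at $y$, of a geodesic from $\bar y$ to $\bar x$. The loop $\alpha\beta$ in $G\backslash X$ represents an element of $N$, so it is the outer boundary of a diagram $\Sigma$. Choose $\Sigma$ with the least number $m$ of holes. If $m=0$ then $|\alpha|=|\beta|$, so assume $m\ge1$.

Consider a band with both ends on holes. Its lift to the universal cover of $\Sigma$ joins boundary components that are mapped onto lines $L,L'\in\cL$. We claim that $L\ne L'$. Otherwise these components, with the boundary orientation, run along $L$ in opposite directions. If they cover the same hole, then an element of $G$ reverses $L$, which is impossible. If they cover different holes, then the curve around the two holes and the band represents $r_Lr_L^{-1}=1$. Filling it with a disc contradicts the minimality of $m$.

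So on a hole of length $\ell$, an end of a band leading to a hole has length at most $\lambda\ell+O(1)$. An end of a band leading to $\alpha$ has length at most $\frac23\ell+O(1)$. Since $6\lambda<1$ and $\frac23+4\lambda<\frac{20}{21}$, we obtain:
\begin{equation}\label{eq:nocover}
\parbox{0.85\textwidth}{no hole is covered, up to $O(1)$ edges, by $a\le1$ ends of bands leading to $\alpha$ and at most $6-2a$ ends of bands leading to holes.}
\end{equation}

Next, any two disjoint bands from a hole $\Pi$ to $\alpha$ are parallel. Otherwise they cut off a diagram $\Sigma'$ with at least one hole, whose sides are a subpath $\alpha'$ of $\alpha$, a subpath $\beta'$ of $\Pi$, and two rungs, which we straighten by a homotopy. Choose such a $\Sigma'$ with the fewest holes and apply Lemma \ref{lem:count} to it. The resulting hole has $a\le1$ by the choice of $\Sigma'$. Its bands to $\beta'$ are bands between holes of $\Sigma$. This contradicts \eqref{eq:nocover}.

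Similarly, no band has both ends on $\alpha$. It would cut off a diagram bounded by a subpath of $\alpha$ and a rung. This diagram has a hole since $\alpha$ is geodesic. Lemma \ref{lem:count}, with a trivial second side, again contradicts \eqref{eq:nocover}.

Now apply Lemma \ref{lem:count} to $\Sigma$. Each of the resulting holes has $a\le1$, so it has a band to $\beta$ by \eqref{eq:nocover}. Thus $m\le14|\beta|$. Finally, in the system of Lemma \ref{lem:bands} each band with an end on $\alpha$ has its other end on $\beta$ or on a hole, and that end is at least half as long. Hence $|\alpha|\le2|\beta|+2m\lmax+O(m)$.
\end{proof}

\begin{corollary}\label{cor:hyp}
The group $\bar G$ is hyperbolic. It is torsion-free if $\cR$ contains no proper power.
\end{corollary}

\begin{proof}
Let $M$ be a large multiple of $\lmax$. Suppose that a nontrivial closed path in $\bar X$ is an $M$-local geodesic. Its lift is a uniform quasigeodesic with distinct endpoints $x,y$, at Hausdorff distance $O(1)$ from $[x,y]$. By Theorem \ref{thm:taut}, $[x,y]$ is not taut. So for some $L$ the lift has a subpath of length at most $M$ whose endpoints have projections to $L$ at least $\frac23\ell_L-O(1)$ apart. This contradicts \eqref{eq:half}. Thus every nontrivial closed path can be shortened by changing a subpath of length at most $M$. So $\bar G$ satisfies a linear isoperimetric inequality.

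Let $\bar g\ne1$ have finite order, and choose a preimage $g$ with $|g|$ minimal. An axis $\gamma$ of $g$ does not embed in $\bar X$, so $|\gamma|_L>\frac23\ell_L$ for some $L$. If $|g|\ge0.55\ell_L$, then some $x\in\gamma$ has $|[x,gx]|_L\ge0.55\ell_L-O(1)$. By \eqref{eq:half} we get $|r_L^jg|<|g|$ for some $j$, a contradiction. So $I_\gamma(L)$ and $I_\gamma(gL)$ share a subpath of length at least $0.1\ell_L$. By \eqref{eq:piece} we have $gL=L$. Thus $g\in\langle t_L\rangle\setminus\langle r_L\rangle$, and $r_L$ is a proper power.
\end{proof}

\section{Marked hyperplanes}\label{sec:mark}

In this section we construct sparse periodic sets of hyperplanes that meet all long segments of relators. A hyperplane $H$ crossing $L\in\cL$ is \emph{short on $L$} if $|H|_L\le\varepsilon\ell_L$.

\begin{theorem}\label{thm:mark}
There is $k_0=k_0(G,X)$ with the following property. Let $R\ge1$ and $\theta>0$, and let $\ell_*$ be large enough in terms of $G,X,\lambda,R,\theta$. Then there are a nonempty finite $G$-set $\cM$, a number $p>0$, and sets of hyperplanes $M_\mu$, $\mu\in\cM$, with $M_{g\mu}=gM_\mu$, such that:
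\begin{enumerate}
\item[(M1)] Each ball of radius $R$ meets at most $k_0$ members of $M_\mu$.
\item[(M2)] For all $\mu$ and all $L\in\cL$, every subpath of $L$ of length at least $(6\lambda+24\varepsilon)\ell_L$ crosses a member of $M_\mu$ that is short on $L$.
\item[(M3)] For uniformly random $\mu$, each hyperplane belongs to $M_\mu$ with probability $p$. Two distinct hyperplanes at distance at most $2R$ both belong to $M_\mu$ with probability at most $\theta p$.
\end{enumerate}
\end{theorem}

It is essential that neither $k_0$ nor the proportion in (M2) depends on $R$. We rely on two known results.

\begin{theorem}[\cite{Agol,HW}]\label{thm:sep}
Every quasiconvex subgroup $K\le G$ is separable. That is, for each finite set $F\subset G\setminus K$ there is a finite index normal subgroup $G'$ of $G$ with $F\cap G'K=\emptyset$.
\end{theorem}

\begin{theorem}[\cite{NN}]\label{thm:beck}
For every $T$ there are $n$ and three linear orderings of $\{1,\dots,n\}$ with the following property. For every $\chi\colon\{1,\dots,n\}\to\{\pm1\}$, the sum of $\chi$ over some interval of one of the orderings has absolute value at least $T$.
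\end{theorem}

Theorem \ref{thm:sep} has two standard consequences.
\begin{enumerate}
\item[(S1)] If $K'$ has finite index in a quasiconvex subgroup $K$, then $G'\cap K\subset K'$ for some finite index normal subgroup $G'$ of $G$.
\item[(S2)] For each $t\ge0$ there is a finite coloring of the hyperplanes, invariant under a finite index subgroup, in which distinct hyperplanes of one color are at distance more than $t$.
\end{enumerate}
For (S1), separate $K'$ from representatives of its other cosets in $K$. For (S2), let $K$ be the stabilizer of a hyperplane $H$. The elements $g\notin K$ with $\dist(H,gH)\le t$ form finitely many double cosets of $K$. Choose $G'$ separating $K$ from their representatives, simultaneously for one $H$ in each $G$-orbit, and color the hyperplanes by their $G'$-orbits.

\subsection{Systems of links are forests}

\begin{definition}
Let $G'\le G$ have finite index. A \emph{system of links} consists of the following $G'$-equivariant data.
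\begin{enumerate}
\item A set of \emph{variables}. Each has a nonempty convex \emph{support} in $X$ and a nonempty finite set of \emph{states}. Each vertex lies in the supports of finitely many variables.
\item A set of \emph{links}. A link consists of a line $L\in\cL$, two or three variables whose supports meet $L$, and bijections from their sets of states to one common set. The paths $I_L(A)$, for the supports $A$ of these variables, must be pairwise at least $(2\lambda+\varepsilon)\ell_L$ apart and lie in a subpath of length $\ell_L$.
\end{enumerate}
We require that no variable belong to two links with the same line. A \emph{solution} is a choice of a state for each variable such that in each link the chosen states correspond to each other.
\end{definition}

\begin{lemma}\label{lem:links}
For every system of links there is a finite index subgroup $G''\le G'$ such that the set of $G''$-invariant solutions is finite and nonempty. Moreover, in a uniformly random $G''$-invariant solution the state of each variable is uniformly distributed.
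\end{lemma}

\begin{proof}
Consider the bipartite incidence graph of variables and links. A path without backtracking between two variables gives a chain, since distinct links sharing a variable have distinct lines. By Lemma \ref{lem:chain}(1) each component $\cT$ of the graph is a tree. Thus the solutions on $\cT$ correspond bijectively to the states of any one of its variables.

There are finitely many $G'$-orbits of pairs formed by a variable and a vertex of its support. So there are finitely many orbits of components, and the stabilizer $K$ of $\cT$ in $G'$ acts cocompactly on the union of the supports of its variables. This union is quasiconvex by Lemma \ref{lem:chain}(2). Hence $K$ is quasiconvex.

A finite index subgroup of $K$ fixes all solutions on $\cT$. Apply (S1) to one component in each orbit. We obtain a finite index subgroup $G''\le G'$, normal in $G$, such that the stabilizer in $G''$ of any component fixes all solutions on that component. A $G''$-invariant solution is therefore the same as an arbitrary choice of solutions on representatives of the finitely many $G''$-orbits of components.
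\end{proof}

\subsection{Construction of the markings}

\begin{proof}[Proof of Theorem \ref{thm:mark}]
Apply (S2) with $t=0$. This divides the hyperplanes into $k_0$ \emph{families}, each consisting of hyperplanes with pairwise disjoint carriers. Apply (S2) again with $t=2R$, and call the resulting $k$ classes \emph{colors}. Fix an integer $S>\max\{2R+2,1/\theta\}$ and put $P=(k+1)S$. Take $n$ and the three orderings from Theorem \ref{thm:beck} with $T=2P$. None of these numbers depends on $\cR$.

By (S1) there is a finite index normal subgroup $G_1$ that preserves each family and each color and satisfies $G_1\cap\langle t_L\rangle\subset\langle r_L\rangle$ for all $L$. We construct a random set of marked hyperplanes.

\smallskip
\emph{Step 1: windows.} Identify $L\in\cL$ with $\mathbb R$ and cut it at the vertices $\lfloor j\varepsilon\ell_L\rfloor$ into \emph{cells}, indexed by $j\in\ZZ$. The stabilizer of $L$ in $G_1$ permutes the cells freely. So the cells, and all choices in this step, can be made $G_1$-equivariant.

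Let $s$ be the least integer with $s\varepsilon\ge2\lambda+6\varepsilon$. A \emph{quadruple} consists of the cells $j$, $j+s$, $j+2s$, $j+3s$, for some $j$. These cells are pairwise at least $(2\lambda+5\varepsilon)\ell_L-1$ apart. Every subpath of length at least $(6\lambda+24\varepsilon)\ell_L$ contains a quadruple.

A \emph{window} is a subpath of a cell together with a family, such that the subpath crosses only hyperplanes short on $L$, and exactly $n$ of them belong to the family. By Lemma \ref{lem:hyp}(1), at most $\nu/\varepsilon$ hyperplanes crossing a cell are not short. Any subpath of length $k_0n$ avoiding them contains a window. As $\ell_*$ is large, each cell contains twelve disjoint windows.

Each cell lies in four quadruples. So for each quadruple, and each three of its cells, we can choose a \emph{triple} of windows, one in each of the three cells, in such a way that no window is used twice.

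\smallskip
\emph{Step 2: height functions.} Take the hyperplanes as variables, with their carriers as supports and their two coorientations as states. For each triple of windows on $L$, label the $n$ distinguished hyperplanes of each window by $1,\dots,n$. Do it so that the labels appear along $L$ in the first, second and third ordering, respectively. Link the three hyperplanes with the same label, requiring that they be cooriented all forward or all backward along $L$. These hyperplanes are short and cross $L$ only once, so this is a system of links. Choose a random periodic solution by Lemma \ref{lem:links}.

For $1\le i\le k_0$ define $f_i\colon X^{(0)}\to\ZZ$ as follows. It increases by $1$ when we cross a hyperplane of the $i$th family in the positive direction, and it does not change across other hyperplanes. Its value at a base vertex is uniform in $\{0,\dots,P-1\}$. These $k_0$ values are independent of each other and of the coorientations. If $g\in G_1$ preserves the coorientations, then $f_i(gx)-f_i(x)$ is independent of $x$ and additive in $g$. So a finite index subgroup $G_2\le G_1$ preserves the coorientations and all $f_i$ modulo $P$.

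On the carrier of a hyperplane $H$ of the $i$th family, $f_i$ takes two consecutive values. Call the smaller one the \emph{level} of $H$. If the level is $0$ modulo $P$, call $H$ a \emph{separator}. If it is $jS$ modulo $P$ with $1\le j\le k$, call $H$ a \emph{candidate of rank $j$}. A \emph{block} of the $i$th family is a maximal set of vertices no two of which are separated by a separator of this family. Blocks are convex, and the carrier of a candidate lies in a single block of its family.

Call a window \emph{good} if the function $f_i$ of its family varies by at least $2P$ on it. By Theorem \ref{thm:beck}, every triple contains a good window. Consequently, among the twelve windows assigned to a quadruple there are two good ones in different cells.

A good window crosses separators of its family of two different levels. So it crosses two consecutive such separators whose levels differ by $P$. Between them it runs in one block $A$, and crosses candidates of this family of all ranks $1,\dots,k$. We call $A$ the block \emph{traversed} by the window, choosing one if there are several. Note that $A\cap L$ lies in the interior of the window. Both separators are short, so by Lemma \ref{lem:hyp}(2) the path $I_L(A)$ lies within $\varepsilon\ell_L+O(1)$ of the window.

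\smallskip
\emph{Step 3: marks.} Fix an outcome of Step 2. Take as variables the blocks of all families, where blocks of different families count as different variables. A state of a block is a map $\omega$ from $\{1,\dots,k\}$ to the set of colors, and $G_2$ acts trivially on these maps. Given a state for every block, we \emph{mark} a candidate of rank $j$ if its color is $\omega(j)$, where $\omega$ is the state of the block of its family that contains it.

Let $A$ be traversed by a good window. Choose in $A$ one candidate of each rank crossed by the window, and let $c_1,\dots,c_k$ be their colors. Call $\omega$ \emph{bad} for this window if $\omega(j)\ne c_j$ for all $j$. Unless the state of $A$ is bad, the window crosses a marked hyperplane. The proportion of bad states is $(1-1/k)^k<\frac12$.

For each quadruple choose two of its good windows in different cells, and let $A,A'$ be the traversed blocks. Link $A$ and $A'$ by a bijection of states under which no bad state corresponds to a bad state. Make these choices $G_2$-equivariantly. Different windows of $L$ traverse different blocks, so this is a system of links. Choose a random periodic solution by Lemma \ref{lem:links}, and mark hyperplanes accordingly.

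\smallskip
\emph{Step 4: verification.} In every outcome each quadruple has a window crossing a marked hyperplane. This gives (M2).

Let $H,H'$ be marked hyperplanes of the $i$th family at distance at most $2R$. Their levels are multiples of $S$ and differ by at most $2R+1$, so they are equal. Every hyperplane of this family crossed by a shortest path from $H$ to $H'$ has level within $2R+1$ of theirs, so it is not a separator. Thus $H$ and $H'$ have the same block and the same rank. Hence they have the same color, and $H=H'$. This gives (M1).

A given hyperplane is a candidate with probability $k/P$, and these events are independent for two hyperplanes of different families. Given the outcome of Step 2, a candidate is marked with probability $1/k$. So every hyperplane is marked with probability $p=1/P$. Two hyperplanes of different families are both marked with probability at most $pk/P<\theta p$. Together with the previous paragraph this gives (M3).

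There are finitely many outcomes, and their probabilities are rational. So we may index them, with repetitions, by a finite set $\cM_0$ carrying the uniform measure. All of them are invariant under one finite index subgroup $G_3$. Put $\cM=(G/G_3)\times\cM_0$ and $M_{(gG_3,\mu)}=gM_\mu$. Properties (M1)--(M3) survive translating and averaging.
\end{proof}

\section{Walls transverse to the relators}\label{sec:walls}

Now we turn the markings into walls. A wall $w$ will have a nonempty set of edges $E(w)$. In metric statements $w$ stands for the set of endpoints of these edges. We say that $w$ \emph{cuts} a geodesic line $\gamma$ if exactly one edge of $\gamma$ belongs to $E(w)$. Put $\eta=\varepsilon/10$.

\begin{theorem}\label{thm:walls}
There are a constant $R=O(1)$, an integer $u>0$, and a $G$-set $\cW$ of walls with $E(gw)=gE(w)$, such that:
\begin{enumerate}
\item[(W1)] Each $E(w)$ is the set of edges joining some set of vertices to its complement, and it contains at most two edges of any geodesic. Walls are $O(1)$-quasiconvex. Each edge belongs to exactly $u$ walls.
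\item[(W2)] $|w|_L\le(6\lambda+30\varepsilon)\ell_L$ for all $w\in\cW$ and $L\in\cL$.
\item[(W3)] Call $w$ \emph{clean} on a geodesic line $\gamma$ if it cuts $\gamma$ and $|w|_\gamma\le3R$. Let $J\subset\gamma$ be a subpath with $|J|\ge R$. Then among the $u|J|$ pairs $(w,e)$ with $e\in E(w)$ an edge of $J$, there are at most $\eta u|J|$ in which $w$ is not clean on $\gamma$.
\end{enumerate}
\end{theorem}

By hyperbolicity there is $\kappa=\kappa(X,k_0)$ such that every geodesic lies within $\kappa$ of any concatenation of at most $2k_0+2$ geodesics with the same endpoints.

\begin{lemma}\label{lem:pocket}
Let $M$ be a set of hyperplanes such that each ball of radius $2\kappa$ meets at most $k_0$ of them. Let $U_1,\dots,U_n$ be distinct half-spaces of members of $M$ with $U_j\cap U_{j+1}\ne\emptyset$ for all $j$. Then $\bigcup U_j$ is $\kappa$-quasiconvex.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. It suffices to consider a geodesic from $x\in U_1$ to $y\in U_n$. Suppose that one of its vertices $z$ is farther than $\kappa$ from $\bigcup U_j$. Call $U_j$ \emph{near} if it is within $2\kappa$ of $z$. In that case its hyperplane is within $2\kappa$ of $z$, and $U_j$ is the side not containing $z$. So at most $k_0$ of the $U_j$ are near.

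Split the sequence into at most $2k_0+2$ parts: the term $U_1$, the other near terms taken singly, and the maximal runs of remaining terms. Choose a vertex in $U_j\cap U_{j+1}$ at each junction of two parts. Join $x$ to $y$ by geodesics through these vertices. The geodesic corresponding to a single term lies in that half-space. The geodesic corresponding to a run lies within $\kappa$ of the union of the run, by induction. So all these geodesics are farther than $\kappa$ from $z$, which contradicts the choice of $\kappa$.
\end{proof}

Let $M$ be as in Lemma \ref{lem:pocket}. A \emph{chamber} is a maximal set $C$ of vertices no two of which are separated by a member of $M$. Chambers are convex. A \emph{pocket} of $C$ is a component $Q$ of the graph spanned by $X^{(0)}\setminus C$. The pair $(C,Q)$ defines a wall, whose edges are all the edges leaving $Q$. These edges end in $C$ and are dual to members of $M$.

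\begin{lemma}\label{lem:qc}
These walls are quasiconvex, with a constant depending only on $X$ and $k_0$.
\end{lemma}

\begin{proof}
The complement of $C$ is the union of those half-spaces of members of $M$ that miss $C$. Each of them is connected. If two of them are joined by an edge then they intersect, for otherwise they would be complementary. So any two vertices of $Q$ are connected by a sequence of half-spaces in $Q$ as in Lemma \ref{lem:pocket}. Hence $Q$ is $\kappa$-quasiconvex.

A geodesic between two vertices of $C$ adjacent to $Q$ therefore stays in $C$ and at bounded distance from $Q$. Every path from $C$ to $Q$ uses an edge of the wall, so the geodesic stays at bounded distance from the wall.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
By Lemma \ref{lem:qc} and (H1) there is an integer $\kappa_1\ge\kappa$, depending only on $X$ and $k_0$, such that $I_\gamma(w)$ lies within $\kappa_1$ of $w$ whenever such a wall $w$ meets a geodesic $\gamma$. Fix an integer $\rho\ge2\nu/\eta$ and put $R=\rho+3\kappa_1+2$. Let $\nu'$ bound the number of hyperplanes within $R$ of an edge, and put $\theta=\eta/(2\nu')$. Apply Theorem \ref{thm:mark} with these $R$ and $\theta$. Let $\cW$ be the set of triples $w=(\mu,C,Q)$, where $\mu\in\cM$, $C$ is a chamber of $M_\mu$ and $Q$ is a pocket of $C$.

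A geodesic meets $C$ in a subpath, so it contains at most two edges of $w$. An edge $e$ lies in exactly two walls with first coordinate $\mu$ if $H_e\in M_\mu$, one for the chamber of each endpoint. Otherwise it lies in none. Thus (W1) holds with $u=2p|\cM|$.

Suppose that (W2) fails. By (M2) there is an edge $e$ of $L$ such that $H_e\in M_\mu$ is short on $L$ and $I_L(w)$ extends at least $2\varepsilon\ell_L$ on both sides of $e$. But $w$ lies within distance $1$ of $C$, and $C$ lies in a half-space of $H_e$. This contradicts Lemma \ref{lem:hyp}(2).

For (W3), first discard the pairs $(w,e)$ with $|H_e|_\gamma>\rho$. By Lemma \ref{lem:hyp}(1) there are at most $\frac12\eta u|J|$ of them. Next discard the pairs for which $M_\mu$ contains a hyperplane other than $H_e$ within $R$ of $e$. By (M3) there are at most $\nu'\theta u|J|=\frac12\eta u|J|$ of these.

For a remaining pair, let $z^-,z^+$ be the two vertices of $\gamma$ at distance $\rho+2\kappa_1+1$ from $e$. They are farther than $\kappa_1$ from $H_e$ by the last part of (H1). They are farther than $\kappa_1$ from all other members of $M_\mu$ by the choice of $R$. So they are farther than $\kappa_1$ from $w$, and hence outside $I_\gamma(w)$. Thus $I_\gamma(w)$ lies between $z^-$ and $z^+$, where $e$ is the only edge dual to a member of $M_\mu$. So $w$ is clean on $\gamma$.
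\end{proof}

\section{Proper and cocompact action on a cube complex}\label{sec:action}

In this section we use the walls of Theorem \ref{thm:walls} to separate the ends of geodesics in $\bar X$.

\begin{theorem}\label{thm:separate}
For every geodesic line $\bar\gamma$ in $\bar X$ there are a subgroup $K\le\bar G$, a quasiconvex set $Z\subset\bar X$ on which $K$ acts cocompactly, and a $K$-invariant function $F\colon\bar X^{(0)}\to\ZZ/2$, such that:
\begin{enumerate}
\item $F$ changes value only along edges with both endpoints in $Z$;
\item $F$ changes value exactly once along $\bar\gamma$;
\item the distance to $Z$ tends to infinity at both ends of $\bar\gamma$.
\end{enumerate}
\end{theorem}

Let us first see that this suffices.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Corollary \ref{cor:hyp}, we only have to cubulate $\bar G$. By \cite[Theorem 1.4]{BW}, a hyperbolic group $\bar G$ acts properly and cocompactly on a CAT(0) cube complex if the following holds. For any two distinct points of $\partial\bar G$ there is a quasiconvex codimension-one subgroup $K$ such that the points lie in components of $\partial\bar G\setminus\partial K$ belonging to different $K$-orbits.

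Join the two points by a geodesic $\bar\gamma$ and apply Theorem \ref{thm:separate}. The subgroup $K$ is quasiconvex, and $\partial K$ is the limit set of $Z$. Both level sets of $F$ contain points arbitrarily far from $Z$, so by (1) the subgroup $K$ has codimension one. Geodesics between vertices sufficiently close to a point of $\partial\bar G\setminus\partial K$ avoid $Z$. Hence $F$ extends to a locally constant $K$-invariant function on $\partial\bar G\setminus\partial K$. By (2) and (3) it is defined at the two ends of $\bar\gamma$ and takes different values there.
\end{proof}

\subsection{Pairing the walls}
Let $\cW_L$ be the set of walls cutting $L\in\cL$. The \emph{position} of $w\in\cW_L$ is the midpoint of $I_L(w)$. The group $\langle t_L\rangle$ acts freely on $\cW_L$. By (W3),
\begin{equation}\label{eq:unclean}
\text{at most $\eta u\ell_L$ of the $\langle r_L\rangle$-orbits in $\cW_L$ consist of walls not clean on $L$.}
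\end{equation}

\begin{lemma}\label{lem:pair}
There is a $G$-equivariant family of bijections $\sigma_L\colon\cW_L\to\cW_L$ with the following property. For all $w\in\cW_L$ and $j\in\ZZ$, the distance between $I_L(w)$ and $I_L(r_L^j\sigma_Lw)$ is at least $(\frac12-3\lambda-18\varepsilon)\ell_L$. It is at least $(\frac12-3\varepsilon)\ell_L$ if $w$ and $\sigma_Lw$ are both clean on $L$.
\end{lemma}

\begin{proof}
It suffices to treat one line $L$ in each orbit, equivariantly under $\langle t_L\rangle$. Write $\ell=\ell_L$. The position of a clean wall is within $3R$ of its edge on $L$. So by (W3) and \eqref{eq:unclean}, any interval of length $t<\ell$ contains the positions of $ut$ walls of $\cW_L$, up to an error of at most $2\eta u\ell$. The number $n$ of $\langle r_L\rangle$-orbits in $\cW_L$ lies between $(1-\eta)u\ell$ and $u\ell$.

Enumerate $\cW_L$ as $(w_i)_{i\in\ZZ}$ in order of position, breaking ties so that $t_L$ acts by a shift of indices. Put $\sigma w_i=w_{i+\lfloor n/2\rfloor}$. By the above estimates, $\sigma$ advances each position by $\ell/2$, up to an error of at most $3\eta\ell<\varepsilon\ell$.

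Suppose that neither $w$ nor $\sigma w$ is clean. At least $(2\varepsilon-2\eta)u\ell>2\eta u\ell$ walls have position within $\varepsilon\ell$ of that of $w$. By \eqref{eq:unclean} there is one among them, $w'$, such that $w'$ and $\sigma w'$ are both clean. Exchange the values of $\sigma$ at $t_L^jw$ and $t_L^jw'$, for all $j$. Each modified pair now has exactly one clean member, so it takes no part in later exchanges.

After finitely many exchanges, at least one of $w,\sigma w$ is clean for every $w$, and $\sigma$ advances positions by $\ell/2$ up to an error of at most $2\varepsilon\ell$. The path $I_L(w)$ extends at most $(3\lambda+15\varepsilon)\ell$ from the position of $w$ by (W2), and at most $3R$ if $w$ is clean. Both estimates follow.
\end{proof}

Take two copies $(w,0),(w,1)$ of every wall, with the same edges as $w$. If $w$ cuts $L$, call $(w,0)$ and $(\sigma_Lw,1)$ \emph{partners along $L$}. A \emph{class} is an equivalence class of copies under the relation generated by partnership and by translation by elements of $N$. The group $\bar G$ permutes the classes. For a class $\fw$, let $Z_\fw\subset\bar X$ be the image of the union of its members. From now on the letter $w$ may also denote a copy.

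\begin{lemma}\label{lem:F}
For each class $\fw$ there is a function $F_\fw\colon\bar X^{(0)}\to\ZZ/2$ that changes value along the image of an edge $e$ exactly when $e$ belongs to an odd number of members of $\fw$. The subgroup $K_\fw\le\bar G$ preserving $\fw$ and $F_\fw$ acts cocompactly on $Z_\fw$.
\end{lemma}

\begin{proof}
By (W1), the sum modulo $2$ of the sets $E(w)$, $w\in\fw$, is a locally finite sum of coboundaries. It vanishes on closed paths, so it is the coboundary of some $F\colon X^{(0)}\to\ZZ/2$. It is $N$-invariant, so $n\mapsto F(nx)-F(x)$ is a homomorphism $N\to\ZZ/2$ independent of $x$.

Taking $x\in L$, we see that its value at $r_L$ is the parity of the number of $\langle r_L\rangle$-orbits of pairs $(w,e)$, where $w\in\fw$ and $e\in E(w)$ lies on $L$. Members with two edges on $L$ contribute an even number. The orbits of members cutting $L$ are matched in pairs by partnership. So the homomorphism is trivial, and $F$ descends to $\bar X$.

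There are finitely many $G$-orbits of pairs $(w,e)$ with $e\in E(w)$. An element taking one member of $\fw$ to another preserves $\fw$. Hence the stabilizer of $\fw$ acts cocompactly on $Z_\fw$. It contains $K_\fw$ with index at most two.
\end{proof}

\subsection{Classes are quasiconvex}
A \emph{gallery} is a sequence $w_0,L_1,w_1,\dots,L_m,w_m$ in which $L_i\ne L_{i+1}$ and $w_i$ is an $\langle r_{L_i}\rangle$-translate of the partner of $w_{i-1}$ along $L_i$. Every member of the class of $w_0$ has an $N$-translate that ends a gallery starting at $w_0$. This is clear if we allow $L_i=L_{i+1}$. In that case $w_{i+1}=r_{L_i}^jw_{i-1}$ for some $j$, and we can delete two steps and translate the rest by $r_{L_i}^{-j}$.

\begin{definition}
An $O(1)$-quasiconvex set $A_0\supset w_0$ is \emph{admissible} for $w_0$ if the following hold for every $L\in\cL$.
\begin{enumerate}
\item[(A1)] $|A_0|_L\le(8\lambda+40\varepsilon)\ell_L$.
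\item[(A2)] If $w_0$ cuts $L$ and $w_1$ is an $\langle r_L\rangle$-translate of its partner along $L$, then the distance between $I_L(A_0)$ and $I_L(w_1)$ is at least $(\frac12-5\lambda-28\varepsilon)\ell_L$.
\end{enumerate}
\end{definition}

By (W2) and Lemma \ref{lem:pair}, the set $A_0=w_0$ is admissible.

\begin{lemma}\label{lem:lift}
Let $A_0$ be admissible for $w_0$, and let $x\in A_0$. Let $v$ be a vertex of a member $w$ of the class of $w_0$. Then there are $n\in N$ and a gallery $w_0,L_1,\dots,L_m,w_m=nw$ such that $A_0,L_1,w_1,\dots,L_m,w_m$ is a chain and $[x,nv]$ is taut.
\end{lemma}

\begin{proof}
Choose $n$ and the gallery so that $y=nv$ is as close to $x$ as possible. Recall that $\frac12-7\lambda\ge700\varepsilon$. So (A2) and Lemma \ref{lem:pair} show that the sequence is a chain. In the notation of Lemma \ref{lem:chain} we have $p_1\in I_{L_1}(A_0)$, and part (1) of that lemma gives
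\[
\dist(p_1,q_1)\ge(\tfrac12-6\lambda-29\varepsilon)\ell_1,\qquad
\dist(p_i,q_i)\ge(\tfrac12-5\lambda-19\varepsilon)\ell_i\quad(i\ge2).
\]
Both coefficients exceed $\lambda+\varepsilon$. If $L$ is none of the $L_i$, then Lemma \ref{lem:chain}(3), (A1) and (W2) give
\[
|[x,y]|_L\le(9\lambda+41\varepsilon)\ell_L<\tfrac23\ell_L .
\]
Translating $w_i,L_{i+1},\dots,w_m$ by a power of $r_{L_i}$ produces another gallery. By the choice of $y$ and \eqref{eq:half}, we get $|[x,y]|_{L_i}\le\frac12\ell_i+O(1)<\frac23\ell_i$.
\end{proof}

\begin{corollary}\label{cor:qc}
For every class $\fw$, the set $Z_\fw$ is quasiconvex in $\bar X$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:lift} with $A_0=w_0$. It shows that any two vertices of $Z_\fw$ have lifts $x\in w_0$ and $y\in w_m$ at the ends of a gallery in $\fw$, with $[x,y]$ taut. By tautness, (W2) and Lemma \ref{lem:chain}(1), we have $|w_{i-1}\cup w_i|_{L_i}\le2\ell_i$. So by Lemma \ref{lem:chain}(2) the image of $[x,y]$ lies within $3\lmax$ of $Z_\fw$. Subpaths of taut geodesics are taut, so by Theorem \ref{thm:taut} this image is a quasigeodesic with constants independent of $x$ and $y$. Since $\bar X$ is hyperbolic, the corollary follows.
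\end{proof}

\subsection{Separating the ends of a geodesic}

\begin{lemma}\label{lem:choice}
Let $\gamma$ be a lift to $X$ of a geodesic line of $\bar X$. There is a copy $w_0$ of a wall clean on $\gamma$ such that $A_0=\gamma\cup w_0$ is admissible for $w_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:half} we have $|\gamma|_L\le\frac12\ell_L+O(1)$ for all $L$. Call $L$ \emph{long} if $|\gamma|_L>(2\lambda+10\varepsilon)\ell_L$. If no line is long, let $w$ be any wall clean on $\gamma$, which exists by (W3).

Otherwise fix a long line $L^*$ and put $\ell=\ell_{L^*}$. Let $J$ be a subpath of length $\lfloor\varepsilon\ell\rfloor$ in the middle of $I_\gamma(L^*)$. By (W3), more than $2\eta u\ell$ walls are clean on $\gamma$ and have an edge in $J$. By (W2), those of them that cut $L^*$ have positions in an interval of $L^*$ of length less than $\ell$. So by \eqref{eq:unclean} we can choose $w$ among these walls in such a way that, if $w$ cuts $L^*$, then $w$ and $\sigma_{L^*}w$ are both clean on $L^*$.

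In both cases put $w_0=(w,0)$, and let $z$ be an endpoint of its edge on $\gamma$. The set $A_0$ is $O(1)$-quasiconvex, being the union of two intersecting such sets. We check (A1) and (A2) for each $L\in\cL$, remembering that $8\lambda>\frac12$.

\smallskip
\emph{Case 1: $L$ is not long.} The paths $I_L(\gamma)$ and $I_L(w_0)$ meet. So $I_L(A_0)$ arises from $I_L(w_0)$ by adding at most $(2\lambda+10\varepsilon)\ell_L$ edges. Now (A1) follows from (W2), and (A2) from Lemma \ref{lem:pair}.

\smallskip
\emph{Case 2: $L$ is long and $L\ne L^*$.} The path $I_\gamma(L^*)$ extends at least $(\lambda+4\varepsilon)\ell$ on both sides of $z$. By \eqref{eq:piece} it does not contain $I_\gamma(L)$. If $I_\gamma(L)$ came within $3R+b$ of $z$, it would therefore share with $I_\gamma(L^*)$ a subpath of length $(\lambda+4\varepsilon)\ell-O(1)$. This again contradicts \eqref{eq:piece}.

Hence $I_\gamma(w_0)$ is farther than $b$ from $I_\gamma(L)$. In particular $w_0$ misses $L$, so (A2) is vacuous. By (H3), $I_L(w_0)$ lies within $b$ of $I_L(\gamma)$. Thus $|A_0|_L\le\frac12\ell_L+O(1)$, which gives (A1).

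\smallskip
\emph{Case 3: $L=L^*$.} The lines $\gamma$ and $L$ stay $O(1)$-close for a distance at least $\lambda\ell$ on both sides of $z$. Since $|w_0|_\gamma\le3R$, it follows from (H1) that $|w_0|_L=O(1)$. So $|A_0|_L\le\frac12\ell+O(1)$, which gives (A1). Moreover, since $z\in J$, the path $I_L(A_0)$ lies within $(\frac14+\varepsilon)\ell$ of $I_L(w_0)$. By the choice of $w$ and the second estimate of Lemma \ref{lem:pair}, the distance in (A2) is at least $(\frac14-4\varepsilon)\ell$. This suffices, because $5\lambda>\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separate}]
Lift $\bar\gamma$ to $\gamma$, and take $w_0$ and $A_0$ from Lemma \ref{lem:choice}. Let $\fw$ be the class of $w_0$, and put $K=K_\fw$, $Z=Z_\fw$ and $F=F_\fw$. By Lemma \ref{lem:F} and Corollary \ref{cor:qc}, only (2) and (3) remain to be proved.

Suppose that a member $w$ of $\fw$ has an edge on $\gamma$, and let $x$ be an endpoint of this edge. Apply Lemma \ref{lem:lift} with $v=x$. The geodesic $[x,nx]$ is taut, so $nx=x$ by Theorem \ref{thm:taut}. Thus $n=1$, and $m=0$ by Lemma \ref{lem:chain}(1). Hence $w=w_0$. Since $w_0$ cuts $\gamma$, this proves (2).

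Now let $x\in\gamma$, and let $z$ be a vertex of $\gamma\cap w_0$. By Lemma \ref{lem:lift}, any vertex of $Z$ has a lift $y\in w_m$ at the end of a gallery from $w_0$, with $[x,y]$ taut. We claim that $\pi_\gamma y$ is within $\lmax$ of $z$. If $m=0$, this holds because $w_0$ is clean on $\gamma$. If $m\ge1$, then by Lemma \ref{lem:chain}(1) the point $\pi_{L_1}y$ is farther than $b$ from $I_{L_1}(A_0)\supset I_{L_1}(\gamma)$. By (H3), $\pi_\gamma y$ is within $b$ of $I_\gamma(L_1)$. This path meets $I_\gamma(w_0)$ and has length at most $\frac12\lmax+O(1)$, which proves the claim.

Since $\dist(x,\pi_\gamma y)\le2\dist(x,y)$, Theorem \ref{thm:taut} gives
\[
\dist(\bar x,Z)\ge\frac{\dist(x,z)-\lmax}{2B}.
\]
This proves (3).
\end{proof}

\section{Small cancellation in random quotients}\label{sec:random}

It remains to check that random relators satisfy the hypotheses of Theorem \ref{thm:main}. This is a counting argument of a standard type; compare \cite{Oll,FW}. In this section the constants may depend on $\Upsilon$, and $\lesssim$ denotes an inequality up to a factor polynomial in $\ell$.

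\begin{lemma}\label{lem:random}
Suppose that $\Upsilon$ has distortion at most $\Lambda$ and that $2d\Lambda<\lambda<\frac1{14}$. Then w.o.p.\ the relators of a random quotient at density $d$ have translation length at least $\ell/2$ on $\Upsilon$, are not proper powers, and satisfy $C'(\lambda)$ in $X$.
\end{lemma}

\begin{proof}
Fix $o\in\Upsilon$. There are $O(e^{ht})$ elements moving $o$ by at most $t$ \cite{Coo}, and there are $\gtrsim e^{h\ell}$ conjugacy classes of translation length at most $\ell$ \cite{CK}. So a random relator has length at most $t$ with probability $\lesssim e^{-h(\ell-t)}$. It is a proper power with probability $\lesssim e^{-h\ell/2}$. Since $d<\frac12$, the first two assertions follow.

For $r\ne1$ let $\gamma_r$ be a geodesic line in $\Upsilon$ joining the fixed points of $r$ at infinity. Up to a bounded error, $r$ shifts $\gamma_r$ by its translation length $t$. Cut a segment of $\gamma_r$ of length $t$ into boundedly many subsegments, and choose orbit points near the cut points. This writes a conjugate of $r$ as a product of \emph{labels} of the subsegments. A subsegment of length $s$ has $O(e^{hs})$ possible labels. If a translate of one segment is boundedly close to another, then the label of the first leaves boundedly many possibilities for the label of the second. We may fix all lengths and positions up to an error of $1$, at the cost of a polynomial factor.

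Put $\tau=\lambda/\Lambda>2d$. Suppose that $C'(\lambda)$ fails. Then there are conjugates $r,r'$ of relators, with $r'\ne r^{\pm1}$, such that a segment of $\gamma_r$ of length $\tau t$ is boundedly close to $\gamma_{r'}$. Here $t$ is the translation length of $r$, and we may assume that both translation lengths lie in $[\ell/2,\ell]$.

Suppose first that $r$ and $r'$ come from two different draws. The first draw has length about $t$ with probability $\lesssim e^{-h(\ell-t)}$. Given it, there are $\lesssim e^{h(\ell-\tau t)}$ possibilities for the second. So the probability for a given pair of draws is $\lesssim e^{-h(\ell-t)-h\tau t}\le e^{-h\tau\ell}$.

Suppose now that they come from the same draw. Then there are a segment $J\subset\gamma_r$ of length $\tau t$ and $g\notin\langle r\rangle$ such that $gJ$ is boundedly close to a segment $J'\subset\gamma_r$. Multiplying $g$ by a power of $r$, we may assume that the midpoints of $J$ and $J'$ are at most $t/2+O(1)$ apart. There are two cases.
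\begin{itemize}
\item The element $g$ reverses the direction of $J$, or shifts it by at least $\tau t/2$. Then one half of $J$ and the corresponding half of $J'$ do not overlap modulo $r$, up to a bounded error. The label of one is determined by that of the other, up to boundedly many choices.
\item The element $g$ shifts $J$ by $s<\tau t/2$. Then both endpoints of $J$ are boundedly close to $\gamma_g$. For large $s$ this holds because each endpoint is one of three consecutive points of a $\langle g\rangle$-orbit that lie in order along a geodesic, up to a bounded error. For bounded $s$ it holds because $g\ne1$ moves both endpoints a bounded distance and $G$ is torsion-free. Conjugate so that $J$ starts near $o$. Then $g$ determines the label of $J$ up to polynomially many choices, and there are $O(e^{h\tau t/2})$ choices for $g$.
\end{itemize}
In both cases there are $\lesssim e^{h(1-\tau/2)t}$ possibilities for the conjugacy class of $r$. So the probability for a given draw is $\lesssim e^{-h\tau\ell/2}$.

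Summing over the draws and pairs of draws, we get a probability $\lesssim e^{(2d-\tau)h\ell}+e^{(d-\tau/2)h\ell}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Choose $\lambda$ with $2d\Lambda<\lambda<\frac1{14}$. By Lemma \ref{lem:random} and Theorem \ref{thm:main}, w.o.p.\ the quotient is hyperbolic and torsion-free, and it acts properly and cocompactly on a CAT(0) cube complex. A proper action of a torsion-free group is free.
\end{proof}

\end{document}
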